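\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Exact Rate of Convergence in the Central Limit Theorem for the Circular $\beta$-Ensemble and the Sine-$\beta$ Process}
\author{Claude}
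\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen inequality for additive functionals of the circular $\beta$-ensemble and the sine-$\beta$ process. For $\beta<4$ it gives a rate of convergence for every test function in $H^{1/2}$, and for $\beta<2$ this rate is the true order of the Kolmogorov--Smirnov distance for each such function. For $H^1$ functions we obtain an Edgeworth expansion in total variation. In particular, the known bound $C/\sqrt{\ln R}$ for the sine-$\beta$ process at scale $R$ is replaced by the asymptotic formula $(c+o(1))/R$ with an explicit $c$. Under additional regularity, the inequality and the expansion hold for all $\beta>0$.
\end{abstract}

\section{Introduction}
\subsection{The Central Limit Theorem for the circular $\beta$-ensemble and the sine-$\beta$ process}
For $\beta>0$, let $\P^n_\beta$ be the circular $\beta$-ensemble, that is, the law of $n$ angles $\theta_j\in(-\pi,\pi)$ with density proportional to
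\[
\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta .
\]
By a theorem of Killip and Stoiciu \cite{KS}, the configuration $\{n\theta_j\}$ converges in law to the sine-$\beta$ process $\P_\beta$, which has intensity $1/2\pi$.

We treat the two processes together. For a function $f$ on $\T$ or on $\R$, put
\[
\hat f(\lambda)=\frac1{2\pi}\int f(x)e^{-i\lambda x}dx,\qquad
\|f\|_{\dot H^s}^2=\int|\lambda|^{2s}|\hat f(\lambda)|^2d\lambda,\qquad
\sigma^2(f)=\frac2\beta\|f\|^2_{\dot H^{1/2}} .
\]
On $\T$, the symbol $d\lambda$ stands for the counting measure on $\Z$. The norm of $H^s$ is obtained by replacing $|\lambda|$ with $\la=1+|\lambda|$. We call $f\in H^{1/2}$ \emph{normalized} if it is real-valued and $\sigma(f)=1$. The centered additive functionals are
\begin{align*}
X_R(f)&=\sum_{j=1}^nf(\theta_j)-n\hat f(0)&&\text{under $\P_\beta^n$, where $R=n$},\\
X_R(f)&=\sum_{x}f(x/R)-R\hat f(0)&&\text{under $\P_\beta$, where $R\ge1$}.
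\end{align*}
The second definition is extended from $C_c^\infty(\R)$ by continuity in $L^2(\P_\beta)$; see Subsection~\ref{ss:var}. Let $\cN$ be a standard Gaussian variable, let $\varphi$ be its density, and set
\[
d_{KS}(R)=\sup_{t}|\P(X_R(f)\le t)-\P(\cN\le t)|,\qquad
d_{TV}(R)=\sup_{E}|\P(X_R(f)\in E)-\P(\cN\in E)|,
\]
where $E$ runs over Borel sets.

Gorbunov \cite{G} expanded expectations of multiplicative functionals in Jack polynomials. He deduced that $X_R(f)\to\cN$ in law for $\beta\le2$ and every normalized $f$. The following is known about the rate.

\begin{theorem}[{\cite[Corollary 1.7]{G}, \cite[Corollary 1.6]{BG}}]\label{th:known}
For the sine-$\beta$ process with $\beta<2$, a normalized $f\in H^1(\R)$ and large $R$,
\[
\frac{c}{R\sqrt{\ln R}}\le d_{KS}(R)\le\frac{C}{\sqrt{\ln R}} .
\]
The upper bound also holds for $\beta=2$.
\end{theorem}

The upper bound is logarithmic because \cite[Theorems 1.4 and 1.6]{G} control $\E e^{itX_R(f)}$ only up to an error $t^2e^{Ct^2}/R$.

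\subsection{The Berry--Esseen Theorem in the class $H^{1/2}$}
Put $q=1/2$ for $\beta<4$ and $q=1-2/\beta$ for $\beta>4$. For $\beta=4$, fix any $q\in(1/2,1)$. Define
\[
\eps_R(f)=\frac1R\int\la\min(\la,R)^{2q}|\hat f(\lambda)|^2d\lambda .
\]
Thus for $\beta<4$ we have $\eps_R(f)=\int\min(\la/R,1)\la|\hat f|^2d\lambda$. For every $\beta$, the quantity $\eps_R(f)$ tends to zero if $f\in H^q$, and $\eps_R(f)\le R^{2q-2s}\|f\|_{H^s}^2$ for $q\le s\le q+1/2$.

\begin{theorem}\label{th:BE}
Let $\beta>0$ and let $f\in H^{1/2}$ be a normalized function on $\T$ or on $\R$. On $\R$ with $\beta\ge4$, assume that $f$ has compact support. There are constants $c,C>0$ independent of $R\ge1$ such that the following holds.

1. We have $d_{KS}(R)\le C\eps_R(f)$.

2. If $\beta<2$, then also $d_{KS}(R)\ge c\,\eps_R(f)$.
\end{theorem}

\begin{remark}
For $\beta<2$ the rate is therefore known for every function in the limit theorem of \cite{G}. It is $O(1/R)$ if and only if $f\in H^1$. For $0<a<1$, it is $O(R^{-a})$ if and only if $\int_{|\lambda|>R}|\lambda||\hat f|^2d\lambda=O(R^{-a})$.
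\end{remark}

The two claims are proved in Sections~\ref{s:upper} and~\ref{s:lower}.

\subsection{The Edgeworth expansion in total variation}
For smoother functions we determine the constant, and we do so in a stronger metric. Note that $H^{q+1/2}=H^1$ for $\beta<4$.

\begin{theorem}\label{th:TV}
In the setting of Theorem~\ref{th:BE}, assume that $f\in H^{q+1/2}$, and put $\kappa=\frac{\beta-2}{\beta^2}\|f\|_{\dot H^1}^2$. Then, as $R\to\infty$,
\[
\sup_E\left|\P(X_R(f)\in E)-\int_E\Big(1+\frac\kappa R(x^2-1)\Big)\varphi(x)dx\right|=o(1/R).
\]
In particular,
\[
\lim_{R\to\infty}R\,d_{KS}(R)=\frac{|\kappa|}{\sqrt{2\pi e}},\qquad
\lim_{R\to\infty}R\,d_{TV}(R)=\frac{2|\kappa|}{\sqrt{2\pi e}},
\]
and $\E e^{itX_R(f)}=e^{-t^2/2}(1-\kappa t^2/R)+o(1/R)$ uniformly in $t\in\R$.
\end{theorem}

\begin{remark}
For $\beta<4$ the Sobolev exponent $1$ cannot be lowered, even if one asks only for $d_{TV}(R)\to0$. Given $s<1$, let $F$ be the Cantor function of a self-similar Cantor set in $[0,1]$ of dimension $d\in(s,1)$. The function $F(x)-F(x-1)$ is compactly supported and $d$-H\"older, so it lies in $H^s$. Off a null set it takes countably many values. Its additive functional is therefore discrete, and $d_{TV}(R)=1$ for all $R$.
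\end{remark}

The proof of Theorem~\ref{th:TV} is given in Section~\ref{s:TV}.

The coefficient $\kappa$ was found by Bufetov and Gorbunov \cite[Theorem 1.5]{BG}, who obtained the first correction to the Laplace transform for $\beta<2$ and $f\in H^1$. For $\beta=2$ the coefficient vanishes. In that case Johansson \cite{J97} proved superexponential convergence for trigonometric polynomials, and Bufetov \cite{B} estimated $d_{KS}$ for the sine process.

For general $\beta$, Webb \cite{W} obtained Wasserstein bounds for power sums, and Feng, Tian and Wei \cite{FTW} proved a Berry--Esseen theorem for the number of particles in an arc. For $\beta$-ensembles on the real line and smooth test functions, rates were obtained by Lambert, Ledoux and Webb \cite{LLW}, and the rate $1/n$ in total variation by Angst, Herry, Malicet and Poly \cite{AHMP}. Lambert \cite[Remark 1.3]{L} showed that at $\beta=4$ the Szeg\H{o} theorem fails for some $f\in H^{1/2}$.

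Our argument has two steps. First, a martingale compares $\E H(X_R(f))$ with $\E H(\cN)$ for smooth $H$. The martingale comes from the model of Killip and Nenciu \cite{KN}; this coupling of ensembles of different sizes was used by Chhaibi and Najnudel \cite{CN}. Second, we remove the smoothness of $H$ by moving the particles along two vector fields with disjoint supports. The cost of the motion is controlled by Johansson's loop equation \cite{J98,L}. Each motion smooths the law of $X_R(f)$ up to an error of order $\sqrt{\eps_R(f)}$. The main point is that the two errors multiply (Lemma~\ref{l:det}).

\subsection{Structure of the paper}
Section~\ref{s:prel} collects the facts we need about the finite ensemble, and Section~\ref{s:mart} contains the martingale comparison. The upper bound of Theorem~\ref{th:BE} is established in Section~\ref{s:upper}, Theorem~\ref{th:TV} in Section~\ref{s:TV}, and the lower bound in Section~\ref{s:lower}. The proof of a variance estimate, Proposition~\ref{p:var}, is postponed to Section~\ref{s:var}.

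\section{Jack polynomials, the Killip--Nenciu model and variances}\label{s:prel}
\subsection{Notation}
Set $\alpha=2/\beta$. We place the particles $x_j=L\theta_j$ of $\P^n_\beta$ on the circle $\T_L=\R/2\pi L\Z$ and put $R=n/L$. The circular case is $L=1$. The sine-$\beta$ case is the limit $n\to\infty$ with $R$ fixed.

Fix $A\ge\pi$. We assume that $R\ge8$, and that $L=1$ or $L\ge A$. Constants may depend on $\beta,q,A$, but never on $n,L$. A function on $\T_L$ is \emph{admissible} if $\beta<4$ or if it is supported in $[-A,A]$. For $L=1$ this is no restriction.

On $\T_L$, let $d\lambda$ give mass $1/L$ to each point of $L^{-1}\Z$. The Sobolev norms, $\sigma$ and $\eps_R$ are then defined by the formulas above. For $g\in C_c^\infty(\R)$ they converge to their values on $\R$ as $L\to\infty$. Write
\[
z_j=e^{i\theta_j},\quad p_k=\sum_jz_j^k,\quad g_k=\frac{\hat g(k/L)}L,\quad S_g=\sum_jg(x_j),\quad \oS_g=\sum_{k\ne0}g_kp_k .
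\]
Rotation invariance gives
\[
\Var S_g=\int|\hat g|^2d\m,\qquad \m=L^{-2}\sum_{k\neq0}\E|p_k|^2\,\delta_{k/L}.
\]
Let $G_g$ be the centered Gaussian process, linear in the real function $g$, with variance $\sigma^2(g)$. We shall estimate
\[
\cD_g(h)=\E h(\oS_g)-\E h(G_g).
\]

\subsection{Jack polynomials}
Let $\langle\cdot,\cdot\rangle_\alpha$ be the Hermitian product on polynomials in $p_1,p_2,\dots$ obtained by treating the $p_k$ as independent complex Gaussians with $\E|p_k|^2=\alpha k$. We set $\deg p_k=k$. The Jack polynomials $J_\nu$, indexed by partitions, form an orthogonal basis, and $J_\nu$ is homogeneous of degree $|\nu|$. Define two operators by $\mathcal EJ_\nu=|\nu|J_\nu$ and $\cA J_\nu=\cA_\nu J_\nu$, where
\[
\cA_\nu=\prod_{(i,j)\in\nu}\Big(1-\frac{\alpha-1}{n+j\alpha-i}\Big)\ \text{ if }l(\nu)\le n,\qquad \cA_\nu=0\ \text{ otherwise}.
\]
Macdonald's orthogonality relation (\cite[VI.10]{M}, \cite{JM}, \cite[Proposition 2.3]{G}) states that
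\begin{equation}\label{e:jack}
\E\,P_1\overline{P_2}=\langle\cA P_1,P_2\rangle_\alpha .
\end{equation}
For $|\nu|\le n/2$, all the denominators in $\cA_\nu$ are at least $n/2$, so that
\begin{equation}\label{e:A}
\cA_\nu=1+(1-\alpha)|\nu|/n+O(|\nu|^2/n^2).
\end{equation}
For real $g$ we have $\oS_g=P+\overline P$ with $P=\sum_{k\ge1}g_kp_k$. Applying \eqref{e:jack} to $P^m$, we get
\begin{equation}\label{e:mom}
\|\oS_g\|_{2m}\le C_m\sigma(g)\qquad\text{if $\hat g$ is supported in }[-R/2m,R/2m].
\end{equation}
In particular, $d\m\le C|\lambda|d\lambda$ on $[-R/2,R/2]$. Since $|p_k|\le n$, it follows that $\E|p_k|^2\le Ck^2$ for all $k\neq0$. Together with \eqref{e:jack} and \eqref{e:A}, this shows that for fixed $L$ and smooth $g$, the variable $\oS_g$ converges to $G_g$ in law and in variance as $n\to\infty$.

\subsection{The Killip--Nenciu model}\label{ss:KN}
Let $\eta,a_0,a_1,\dots$ be independent rotation invariant complex variables such that $|\eta|=1$ and $|a_j|^2$ has the law $\mathrm{Beta}(1,\beta(j+1)/2)$. Then $\E|a_j|^2=\alpha/j+O(j^{-2})$ and $\E|a_j|^4=O(j^{-2})$. Define Blaschke products by
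\[
B_0(z)=z,\qquad B_{j+1}(z)=z\,\frac{B_j(z)-\bar a_j}{1-a_jB_j(z)} .
\]
Let $z_1,\dots,z_N$ be the solutions of $\eta B_{N-1}(z)=1$, listed in random order, and put $\mu_l=1/|B_{N-1}'(z_l)|$.

The measure $\sum\mu_l\delta_{z_l}$ has Schur function $\eta B_{N-1}(z)/z$. Hence its Verblunsky coefficients are $-\eta\bar a_{N-2},\dots,-\eta\bar a_0,\eta$. By \cite[Section 4]{KN}, \emph{the points $z_l$ have the law $\P_\beta^N$, and the vector $(\mu_l)$ is independent of them and has the Dirichlet law with all parameters $\beta/2$.} Moreover,
\begin{equation}\label{e:char}
\prod_{l=1}^N(1-z\bar z_l)=(1-\eta B_{N-1}(z))\prod_{j=0}^{N-2}(1-a_jB_j(z)).
\end{equation}
Indeed, by induction the right-hand side is a polynomial of degree $N$. It equals $1$ at the origin and vanishes at each $z_l$.

\subsection{Variances of additive functionals}\label{ss:var}
\begin{proposition}\label{p:var}
Every admissible $g$ satisfies $\Var S_g\le CR^{2q}\|g\|_{L^2}^2$.
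\end{proposition}

The proof is given in Section~\ref{s:var}. By Fatou's lemma the bound passes to the sine-$\beta$ process, and it defines $X_R(f)$ for the functions in Theorem~\ref{th:BE}.

Applying the proposition to $e^{i\lambda x}\mathbf 1_{[-1,1]}(x)$, we obtain
\begin{equation}\label{e:m}
\m([\lambda,\lambda+1])\le CR^{2q},\qquad\lambda\in\R .
\end{equation}
We claim that every admissible $g$ satisfies
\begin{equation}\label{e:high}
\int_{|\lambda|>R/4}|\hat g|^2d\m\le CR^{2q}\int_{|\lambda|>R/8}|\hat g|^2d\lambda+CR^{-2}\|g\|_{L^2}^2 .
\end{equation}
If $\beta<4$ or $L=1$, the proposition gives $d\m\le CR^{2q}d\lambda$, which is enough. Otherwise $g=\psi g$ for a fixed $\psi\in C_c^\infty(-A-1,A+1)$, whence $|\hat g|^2\le C|\hat\psi|*|\hat g|^2$. By \eqref{e:m}, the integral $\int_{|\lambda|>R/4}|\hat\psi(\lambda-\lambda')|d\m(\lambda)$ is $O(R^{2q})$ for all $\lambda'$ and $O(R^{-2})$ for $|\lambda'|\le R/8$. This proves \eqref{e:high}.

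Introduce
\begin{gather*}
\|g\|_{R,a}^2=\int\la^{2a}\min(\la,R)^{2q}|\hat g|^2d\lambda,\qquad\text{so that}\quad\eps_R(g)=R^{-1}\|g\|_{R,1/2}^2,\\
\delta(g)=\frac1R\int_{|\lambda|\le R/4}\lambda^2|\hat g|^2d\lambda+\int_{|\lambda|>R/4}|\hat g|^2\,(|\lambda|d\lambda+d\m).
\end{gather*}
From \eqref{e:mom} and \eqref{e:high} we conclude that
\begin{equation}\label{e:var}
\Var S_g\le C\|g\|_{R,0}^2,\qquad\delta(g)\le C\eps_R(g)\qquad\text{for admissible }g.
\end{equation}

\section{Comparison with the Gaussian law on smooth functions}\label{s:mart}
Let $g$ be real and smooth on $\T_L$. Keeping $L$ fixed, denote by $\oS_g^N$ the centered functional of the $N$ points from Subsection~\ref{ss:KN}. For $|w|\le1$, put
\[
T_j(w)=-2\Re\sum_{k\ge1}k\,\overline{g_k}\,[z^k]\log(1-wB_j(z)),
\]
where $[z^k]$ is the Taylor coefficient. The function $1-wB_j$ is a ratio of polynomials of degree at most $j+1$ with no zeros in the open disc, so the series converges uniformly. Thus $T_j$ is harmonic in the disc, continuous on its closure, and $T_j(0)=0$. Taking logarithms in \eqref{e:char} gives
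\[
\oS_g^N=\sum_{j=0}^{N-2}T_j(a_j)+T_{N-1}(\eta).
\]
By the mean value property, this is a sum of martingale differences. For $N\ge n$, write
\[
\oS^N_g=M_g+Y_g^N,\qquad M_g=\sum_{j=0}^{n-2}T_j(a_j),\qquad\E[Y_g^N\mid a_0,\dots,a_{n-2}]=0 .
\]

\begin{lemma}\label{l:Y}
1. If $\hat g$ is supported in $[-R/4,R/4]$, then $\|Y_g^N\|_4^2\le C\|g\|_{\dot H^1}^2/R$ for all $N\ge n$.

2. For any smooth real $g$, we have $\|Y^n_g\|_2^2+\limsup_{N\to\infty}\|Y_g^N\|_2^2\le C\delta(g)$.
\end{lemma}
\begin{proof}
Consider the ensemble with $N=j+1\ge n$ points. The derivative of $\theta_l$ with respect to $\arg\eta$ is $-\mu_l$. Hence the derivative of $T_j(\eta)$ is $-L\sum_l\mu_lg'(x_l)$. As $T_j$ has mean zero on the circle, its maximum modulus $T_j^*$ satisfies
\[
\|T_j^*\|_4\le2\pi L\Big\|\sum_l\mu_lg'(x_l)\Big\|_4 .
\]
Write $\mu_l=V_l/V$, where the $V_l$ are independent $\mathrm{Gamma}(\beta/2)$ variables. Their sum $V$ is independent of $(\mu_l)$, and $\|V\|_4\ge\beta N/2$. Centering the $V_l$, we find
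\[
\Big\|\sum_l\mu_lg'(x_l)\Big\|_4^2\le\frac C{N^2}\Big\|\sum_lV_lg'(x_l)\Big\|_4^2\le\frac C{N^2}\Big(\|S_{g'}\|_4^2+\|S_{g'^2}\|_2\Big).
\]
By \eqref{e:mom}, the last bracket is at most $C(\sigma^2(g')+\sigma(g'^2)+\frac NL\|g'\|_{L^2}^2)$. The support condition gives $\|g'\|_\infty^2\le CR\|g'\|_{L^2}^2$ and $\sigma^2(g')+\sigma(g'^2)\le CR\|g'\|_{L^2}^2$. Since $R\le N/L$, we obtain
\[
\|T_j^*\|_4^2\le CL\|g\|_{\dot H^1}^2/j .
\]

The Schwarz lemma for harmonic functions gives $|T_j(a_j)|\le2|a_j|T_j^*$, and $a_j$ is independent of $T_j^*$. By the Burkholder and Minkowski inequalities, for every $N\ge n$,
\[
\|Y_g^N\|_4^2\le CL\|g\|_{\dot H^1}^2\Big(\frac1N+\sum_{j\ge n-1}\frac1{j^2}\Big)\le\frac CR\|g\|_{\dot H^1}^2 .
\]

For the second claim, cut $\hat g$ at $|\lambda|=R/4$. Apply the first claim to the low frequencies, and the bound $\|Y^N\|_2\le\|\oS^N\|_2$ to the high ones.
\end{proof}

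Let $H\in C^2(\R^d)$ be bounded together with its derivatives, and let $g=(g^1,\dots,g^d)$ be a vector of smooth real functions. Expand $H(\oS_g^n)$ and $H(\oS_g^N)$ at $M_g$ by Taylor's formula. The constant terms agree and the linear terms have mean zero. Letting $N\to\infty$, we arrive at
\begin{equation}\label{e:smooth}
|\E H(\oS_{g})-\E H(G_{g})|\le C_d\|H\|_{C^2}\sum_i\delta(g^i).
\end{equation}

\section{Proof of the upper bound in Theorem \ref{th:BE}}\label{s:upper}
The support of the distribution $f'$ contains at least two points, since otherwise $\sigma(f)=0$. Hence there are real smooth functions $v_1,v_2$ with disjoint compact supports such that $g=f$ satisfies
\begin{equation}\label{e:norm}
-\frac1{2\pi}\int gv_1'\,dx=-\frac1{2\pi}\int gv_2'\,dx=1 .
\end{equation}
On $\R$, choose $A$ so that $(-A,A)$ contains these supports and, if $\beta\ge4$, the support of $f$. From now on constants may depend on $v_1,v_2$. Condition \eqref{e:norm} forces $\|g\|_{L^2}\ge c$, and therefore
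\begin{equation}\label{e:triv}
(1+\|g\|_{H^{1/2}})^2/R\le C\eps_R(g).
\end{equation}
For a function $h$ on $\R$, let $\|h\|_*$ be the supremum of $|\int_Ih|$ over intervals $I$ of length at most one.

\begin{proposition}\label{p:main}
Let $g$ be a smooth real admissible function satisfying \eqref{e:norm}. For any smooth $h$ with $|h|\le1$ and any $r\in(0,1/2]$,
\[
|\cD_g(h)|\le\frac{Cr}R+C_r\|h\|_*\,\eps_R(g)+C_r\min\Big\{\|h'\|_{L^1}\eps_R(g),\ R^{-2}\|g\|_{R,1}^2\Big\},
\]
where $C$ does not depend on $r$.
\end{proposition}

\begin{proof}[Proof of the first claim of Theorem~\ref{th:BE}]
For $R<8$ the claim is trivial. Let $R\ge8$, take $r=1/2$, and let $h$ be smooth and monotone with values in $[0,1]$. The proposition and \eqref{e:triv} give $|\cD_g(h)|\le C\eps_R(g)$. In the sine-$\beta$ case we take $g\in C_c^\infty(\R)$ and let $L\to\infty$.

Now let $g\to f$ in $H^{1/2}$. We can preserve \eqref{e:norm} by adding small multiples of $v_1',v_2'$ to $g$. This yields $|\E h(X_R(f))-\E h(\cN)|\le C\eps_R(f)$. Finally, let $h$ tend to the indicator of a half-line.
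\end{proof}

The proof of Proposition~\ref{p:main} rests on three lemmas.

\subsection{Two flows}
Let $\phi^i_t$ be the flow of the vector field $v_i$, and put
\[
g^i_s=g\circ\phi^i_{s/R},\qquad Z_i(s)=S_{g^i_s-g}-s .
\]
For $s=(s_1,s_2)$, let $\Phi_s$ apply $\phi^1_{s_1/R}\circ\phi^2_{s_2/R}$ to every particle. The supports of $v_1,v_2$ are disjoint, so the flows commute and
\begin{equation}\label{e:add}
\oS_g\circ\Phi_s=\oS_g+s_1+s_2+Z_1(s_1)+Z_2(s_2).
\end{equation}

Let $\tilde v_i$ be the function with Fourier transform $-\sqrt{-1}\operatorname{sgn}(\lambda)\hat v_i(\lambda)$. Set $\xi_i=\alpha^{-1}\oS_{\tilde v_i}$ and $\zeta_i=\alpha^{-1}G_{\tilde v_i}$. By Parseval's identity, for smooth real $u$,
\begin{equation}\label{e:cov}
\Cov(G_u,\zeta_i)=\frac1{2\pi}\int u'v_i\,dx .
\end{equation}
In particular, $\Cov(G_g,\zeta_i)=1$. The covariance matrix $\Gamma$ of $\zeta=(\zeta_1,\zeta_2)$ is bounded uniformly in $L$.

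Fix a smooth even probability density $k_r$ supported in the disc of radius $r$ in $\R^2$. For $y\in\R^2$, define
\[
\omega(y)=\int k_r(s)e^{s\cdot y-s\cdot\Gamma s/2}ds,\qquad K(s,y)=\frac{k_r(s)}{\omega(y+\Gamma s)} .
\]
Jensen's inequality gives $\omega\ge c$, and every partial derivative of $\omega$ is bounded in modulus by $\omega$. Hence all derivatives of $K$ are bounded, with bounds depending on $r$. The Cameron--Martin formula gives
\begin{equation}\label{e:CM}
\E h(G_g)=\E\int K(s,\zeta)\,h(G_g+s_1+s_2)\,ds .
\end{equation}
The particle system satisfies this identity approximately.

\begin{lemma}\label{l:inv}
We have $\big|\E h(\oS_g)-\E\int K(s,\xi)\,h(\oS_g\circ\Phi_s)\,ds\big|\le Cr/R$.
\end{lemma}
\begin{proof}
\textbf{The loop equation.} For $k\ge1$, let $D^{(k)}=n^{-1}\sum_jz_j^k\partial_{\theta_j}$. Integration by parts gives $\E D^{(k)}F=\E F\,\Xi^{(k)}$ for smooth $F$, where
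\begin{align*}
\Xi^{(k)}&=-\frac1n\Big(ikp_k+\frac1\alpha\sum_{j<l}(z_j^k-z_l^k)\cot\frac{\theta_j-\theta_l}2\Big)\\
&=-\frac i\alpha p_k-\frac i{\alpha n}\Big((\alpha-1)kp_k+\sum_{a=1}^{k-1}p_ap_{k-a}\Big).
\end{align*}
For $k\le n/2$, formulas \eqref{e:jack} and \eqref{e:A} give $\E|\Xi^{(k)}+\frac i\alpha p_k|^2\le Ck^3/n^2$. For $k>n/2$, we take $F=\overline{\Xi^{(k)}}$ and use \eqref{e:m} with $q\le1$:
\[
\E|\Xi^{(k)}|^2=\frac k\alpha+\frac{(\alpha-1)k^2}{\alpha n}+\frac2{\alpha n^2}\sum_{a=1}^{k-1}(k-a)\E|p_a|^2\le\frac{Ck^2}L .
\]
Negative $k$ are treated by conjugation, and $\Xi^{(0)}=0$.

The generator of the $i$-th flow is $D_i=R^{-1}\sum_jv_i(x_j)\partial_{x_j}=\sum_k(v_i)_kD^{(k)}$. Thus $\E D_iF=\E F\,\Xi_i$ with $\Xi_i=\sum_k(v_i)_k\Xi^{(k)}$. Terms with different $k$ are orthogonal by rotation invariance, so
\[
\E(\Xi_i-\xi_i)^2\le\frac C{R^2}\int|\lambda|^3|\hat v_i|^2d\lambda+C\int_{|\lambda|>R/2}|\hat v_i|^2(\lambda^2d\lambda+d\m)\le\frac C{R^2}.
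\]
Further, $D_i\xi_j=(\alpha R)^{-1}S_{v_i\tilde v_j'}$. This variable has mean $\Gamma_{ij}$ by \eqref{e:cov}, and variance $O(R^{-2})$ by \eqref{e:var}.

\textbf{Interpolation along the flow.} For $|s|\le r$ and $t\in[0,1]$, put
\[
w_t(y)=\frac{\exp\big((1-t)s\cdot y-(1-t)^2s\cdot\Gamma s/2\big)}{\omega(y+t\Gamma s)},\qquad I_s(t)=\E\,h(\oS_g\circ\Phi_{ts})\,w_t(\xi).
\]
The two expectations in the lemma are $\int k_r(s)I_s(0)ds$ and $\int k_r(s)I_s(1)ds$. Differentiation shows that $\partial_tw_t+(s\cdot y)w_t-\Gamma s\cdot\nabla w_t=0$. Integrating by parts, we therefore get
\[
I_s'(t)=\E\,h(\oS_g\circ\Phi_{ts})\Big(s\cdot(\Xi-\xi)\,w_t(\xi)-\sum_{i,j}s_i(D_i\xi_j-\Gamma_{ij})\,\partial_jw_t(\xi)\Big).
\]
We have $|\nabla w_t|\le Cw_t$ and $w_t(y)\le C(1+e^{s\cdot y})/\omega(y)$. The second bound shows that $\int k_r(s)w_t(y)ds\le C$ uniformly in $y,t,r$. Hence $\int k_r(s)|I_s'(t)|ds\le Cr/R$.
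\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ equal to one on $[-1/2,1/2]$. The next lemma shows that $\eps_R(g)$ controls the $H^{1/2}$ norm of $Z_i$ as a function of the flow parameter.

\begin{lemma}\label{l:Z}
For $|s|\le1$ we have $\eps_R(g_s^i)\le C\eps_R(g)$ and $|\E Z_i(s)|\le C\|g\|_{L^2}/R$. Moreover,
\[
\E\|\chi Z_i\|_{H^{1/2}(\R)}^2\le C\eps_R(g),\qquad\E\|\chi Z_i\|_{H^1(\R)}^2\le CR^{-2}\|g\|_{R,1}^2 .
\]
\end{lemma}
\begin{proof}
Multiplication by $v_i$ and composition with $\phi_t^i$, $|t|\le1$, are bounded on $L^2(\T_L)$ and $H^2(\T_L)$ uniformly in $L$. Hence they are bounded on the intermediate spaces. Since
\[
\|g\|_{R,a}\asymp\inf_{g=u+u'}\big(\|u\|_{H^{a+q}}+R^q\|u'\|_{H^a}\big),
\]
where the infimum is over all splittings of $g$ into two summands, they are uniformly bounded for the norms $\|\cdot\|_{R,0}$ and $\|\cdot\|_{R,1/2}$. This gives the first claim.

The mean
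\[
\E Z_i(s)=\frac R{2\pi}\int g\cdot\big((\phi^i_{-s/R})'-1\big)dx-s
\]
vanishes at $s=0$, and by \eqref{e:norm} so does its derivative. Its second derivative is $O(\|g\|_{L^2}/R)$. This gives the second claim, and shows that the mean obeys the last two bounds.

It remains to consider the linear map $g\mapsto\chi(s)\oS_{g_s^i-g}$. The functions $g^i_s-g$ and $\partial_sg_s^i=R^{-1}(v_ig')\circ\phi^i_{s/R}$ are admissible for every $g$. By \eqref{e:var}, the map has norm at most $C$ from $\|\cdot\|_{R,0}$ to $L^2(\P;L^2(\R))$, and norm at most $C/R$ from $\|\cdot\|_{R,1}$ to $L^2(\P;H^1(\R))$. By interpolation of weighted $L^2$ spaces, its norm from $\|\cdot\|_{R,1/2}$ to $L^2(\P;H^{1/2}(\R))$ is at most $CR^{-1/2}$.
\end{proof}

\subsection{A deterministic inequality}
\begin{lemma}\label{l:det}
Let $K$ be smooth and supported in $[-1/2,1/2]^2$, let $h$ be smooth and bounded, and let $Z_1,Z_2\in C_c^\infty(\R)$ be real. Put
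\begin{gather*}
\cB(Z_1,Z_2)=\int K(s)\,h\big(s_1+s_2+Z_1(s_1)+Z_2(s_2)\big)ds,\\
\Delta=\cB(Z_1,Z_2)-\cB(Z_1,0)-\cB(0,Z_2)+\cB(0,0).
\end{gather*}
Then, with an absolute constant $C$,
\begin{align}
|\Delta|&\le C\|K\|_{C^6}\|h\|_\infty\|Z_1\|_{H^1}\|Z_2\|_{H^1},\label{e:d1}\\
|\Delta|&\le C\|K\|_{C^6}\|h'\|_{L^1}\big(\|Z_1\|_{H^{1/2}}^2+\|Z_2\|^2_{H^{1/2}}\big).\label{e:d2}
\end{align}
\end{lemma}
\begin{proof}
Expand $K$ in a Fourier series on $[-\pi,\pi]^2$ and multiply by $\chi(s_1)\chi(s_2)$. This reduces the lemma to the case $K=k_1(s_1)k_2(s_2)$, where the $k_i$ are supported in $[-1,1]$ and $\|k_i\|_{C^1}\le1$, with the factor $\|K\|_{C^6}$ omitted. Let $\nu_i$ be the image of $k_i\,ds$ under $s\mapsto s+Z_i(s)$, minus $k_i\,ds$. Then $\Delta=\int h\,d(\nu_1*\nu_2)$.

\textbf{Proof of \eqref{e:d1}.} For a bounded continuous $u$,
\[
u(s+Z_i(s))-u(s)=\frac d{ds}\int_s^{s+Z_i(s)}u(t)dt-Z_i'(s)\,u(s+Z_i(s)).
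\]
Multiply by $k_i$ and integrate by parts. We see that the total variation of $\nu_i$ is at most $\int_{-1}^1(|Z_i|+|Z_i'|)ds$, which gives \eqref{e:d1}.

\textbf{Proof of \eqref{e:d2} for small slopes.} By superposition we may take $h=\mathbf 1_{(-\infty,a]}$. Suppose first that the $Z_i$ are compactly supported and Lipschitz with constant $1/2$. Let $K_i$ be a primitive of $k_i$, and let $F_i(y)=\nu_i((-\infty,y])$. Then
\[
F_i(s+Z_i(s))=K_i(s)-K_i(s+Z_i(s))=-Z_i(s)\int_0^1k_i(s+tZ_i(s))dt .
\]
Multiplication by bounded Lipschitz functions and bi-Lipschitz changes of variable are bounded on $H^{1/2}$. Hence $\|F_i\|_{H^{1/2}}\le C\|Z_i\|_{H^{1/2}}$, and
\[
|\Delta|=|F_1*F_2'(a)|\le C\int|\lambda||\hat F_1||\hat F_2|d\lambda\le C\|Z_1\|_{H^{1/2}}\|Z_2\|_{H^{1/2}}.
\]

\textbf{A decomposition.} Since $\Delta$ is bounded, we may assume that $\|Z_i\|_{H^{1/2}}\le1$. We claim that for each such $Z=Z_i$ there is a compactly supported $Z^\circ$, Lipschitz with constant $1/2$, such that
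\begin{equation}\label{e:dec}
\|Z^\circ\|_{H^{1/2}}\le C\|Z\|_{H^{1/2}},\qquad\|Z-Z^\circ\|_{L^1}\le C\|Z\|_{H^{1/2}}^2 .
\end{equation}
We use a sawtooth region, a standard device in harmonic analysis. Let $U$ be the Poisson extension of $Z$ to the upper half-plane, and let $\mathsf E=\iint|\nabla U|^2\le C\|Z\|_{H^{1/2}}^2$. The gradient of $U$ is continuous up to the boundary and vanishes at infinity. Put
\[
\Omega=\{|\nabla U|>1/4\},\qquad y(s)=\sup_{(s',y')\in\Omega}(y'-|s-s'|)_+,\qquad Z^\circ(s)=U(s,y(s)),
\]
with $y=0$ if $\Omega$ is empty. The function $y$ is $1$-Lipschitz and compactly supported. By continuity, $|\nabla U|\le1/4$ on its graph. So $Z^\circ$ is Lipschitz with constant $\sqrt2/4$. Its extension $(s,t)\mapsto U(s,t+y(s))$ has Dirichlet integral at most $C\mathsf E$, whence $\|Z^\circ\|_{\dot H^{1/2}}^2\le C\mathsf E$.

The function $|\nabla U|^2$ is subharmonic. Therefore its integral over the disc of radius $y'$ centered at a point $(s',y')\in\Omega$ is at least $\pi y'^2/16$. In particular, $\sup y\le C$. The doubles of these discs cover the region $W=\{(s,t):0<t<y(s)\}$, so Vitali's covering lemma gives $|W|\le C\mathsf E$. By the Cauchy--Schwarz inequality,
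\[
\|Z-Z^\circ\|_{L^1}\le\iint_W|\nabla U|\le C\mathsf E,\qquad\|Z-Z^\circ\|_{L^2}^2\le\mathsf E\sup y\le C\mathsf E .
\]
This proves \eqref{e:dec}.

\textbf{Proof of \eqref{e:d2} in general.} Put $b_i=Z_i-Z_i^\circ$. The integrands of $\cB(Z_1,Z_2)$ and $\cB(Z_1^\circ,Z_2^\circ)$ can differ only where
\[
|s_1+Z_1^\circ(s_1)+s_2+Z_2^\circ(s_2)-a|\le2|b_i(s_i)|\quad\text{for $i=1$ or $i=2$}.
\]
Fix $s_i$. The expression inside the modulus increases in the other variable with slope at least $1/2$. Hence this set has area at most $8\|b_1\|_{L^1}+8\|b_2\|_{L^1}$. The same argument applies to $\cB(Z_1,0)$ and $\cB(0,Z_2)$. By \eqref{e:dec}, the general case follows from the case of small slopes.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
For each configuration, apply Lemma~\ref{l:det} to $K(\cdot,\xi)$, $h(\oS_g+\cdot)$ and $\chi Z_1,\chi Z_2$. By Lemma~\ref{l:inv} and \eqref{e:add},
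\[
\E h(\oS_g)=\E\cB(Z_1,0)+\E\cB(0,Z_2)-\E\cB(0,0)+\E\Delta+O(r/R).
\]
By Lemmas~\ref{l:Z} and~\ref{l:det}, $\E|\Delta|$ is bounded by the last term in the proposition. It suffices to show that each of the three other expectations differs from $\E h(G_g)$ by at most $C_r\|h\|_*\eps_R(g)$.

We treat the first one. The second is symmetric, and the third is the same argument with $g$ in place of $g^1_{s_1}$. Write
\begin{gather*}
\cB(Z_1,0)=\int_{-r}^r H_{s_1}\big(\xi,\ \oS_{g^1_{s_1}}+\E Z_1(s_1)\big)ds_1,\\
H_{s_1}(y,t)=\int K\big((s_1,s_2-t),y\big)\,h(s_1+s_2)\,ds_2 .
\end{gather*}
Derivatives in $(y,t)$ fall on $K$, and one integration by parts gives $\|H_{s_1}\|_{C^2}\le C_r\|h\|_*$. We make three replacements, each with an error at most $C\|H_{s_1}\|_{C^2}\eps_R(g)$.

First, we drop $\E Z_1(s_1)$, using Lemma~\ref{l:Z} and \eqref{e:triv}.

Second, we replace $(\xi,\oS_{g^1_{s_1}})$ by $(\zeta,G_{g^1_{s_1}})$, using \eqref{e:smooth}. Here $\delta(\tilde v_i)=\delta(v_i)\le C/R$ and $\delta(g^1_{s_1})\le C\eps_R(g)$, by \eqref{e:var} and Lemma~\ref{l:Z}.

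Third, we replace $G_{g^1_{s_1}}$ by $G_g$. By Gaussian interpolation, it is enough to check that the covariance matrix changes by $O(\eps_R(g))$. By \eqref{e:cov}, the covariance with $\zeta_i$ changes by $-\frac1{2\pi}\int(g^1_{s_1}-g)v_i'dx$, and a change of variable shows that this is $O(\|g\|_{L^2}/R)$. The variance $\sigma^2(g)$ is a constant multiple of
\[
\iint\frac{(g(x)-g(x'))^2}{L^2\sin^2((x-x')/2L)}\,dx\,dx' .
\]
Since $(\phi^1_{s_1/R})'=1+O(1/R)$, a change of variables gives $\sigma^2(g^1_{s_1})=(1+O(1/R))\sigma^2(g)$. Both changes are $O(\eps_R(g))$ by \eqref{e:triv}.

We are left with $\int\E H_{s_1}(\zeta,G_g)ds_1$, which equals $\E h(G_g)$ by \eqref{e:CM}. \qed

\section{Proof of Theorem \ref{th:TV}}\label{s:TV}
Consider a sequence of triples $(R,L,g)$ with $R\to\infty$, in which each $g$ is as in Proposition~\ref{p:main}. We call the sequence \emph{regular} if the finite measures $\la^{2q+1}|\hat g|^2d\lambda$ converge to $\la^{2q+1}|\hat f|^2d\lambda$ against bounded continuous functions. Along a regular sequence, $R\eps_R(g)$ is bounded and
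\begin{equation}\label{e:o}
R^{-1}\|g\|_{R,1}^2\le\int\min(1,\la/R)\la^{2q+1}|\hat g|^2d\lambda\to0 .
\end{equation}

\begin{lemma}\label{l:edge}
Along a regular sequence, $R\,\cD_g(H)-\kappa\,\E H''(\cN)\to0$ uniformly over $\|H\|_{C^3}\le1$.
\end{lemma}
\begin{proof}
By Taylor's formula,
\begin{equation}\label{e:tay}
\begin{gathered}
\cD_g(H)=\lim_{N\to\infty}(\mathcal T_g^n-\mathcal T_g^N),\\
\mathcal T^N_g=\int_0^1(1-t)\,\E\big[H''(M_g+tY_g^N)(Y_g^N)^2\big]dt .
\end{gathered}
\end{equation}
Fix a large $\Lambda\notin\Z$. Write $g=u+w$, where $\hat u$ is the restriction of $\hat g$ to $[-\Lambda,\Lambda]$.

\textbf{High frequencies.} Put $\tau=\int_{|\lambda|>\Lambda}\la^{2q+1}|\hat g|^2d\lambda+1/R$, and let $R\ge8\Lambda$. Applying \eqref{e:high} to $g$, we get $R\delta(w)+\Var S_w\le C\tau$. We also have $\|M_w\|_2^2\le\Var S_w$ and
\[
R|\mathcal T_g^N-\mathcal T_u^N|\le R\|Y_w^N\|_2\big(2\|Y_u^N\|_2+\|Y_w^N\|_2\big)+R\|Y_u^N\|_4^2\big(\|M_w\|_2+\|Y_w^N\|_2\big).
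\]
Lemma~\ref{l:Y} now gives $R|\cD_g(H)-\cD_u(H)|\le C\sqrt\tau$, with $C$ independent of $\Lambda$. By regularity, $\limsup_R\tau$ tends to zero as $\Lambda\to\infty$.

Let $\sigma_0$ and $\kappa_0$ be the limits of $\sigma(u)$ and $\frac12\alpha(1-\alpha)\|u\|_{\dot H^1}^2$ along the sequence. They tend to $1$ and $\kappa$ as $\Lambda\to\infty$. So it remains to show, for fixed $\Lambda$ and uniformly in $H$, that
\begin{equation}\label{e:low}
R\,\cD_u(H)-\kappa_0\E H''(\sigma_0\cN)\to0 .
\end{equation}

\textbf{Polynomials.} Write $\oS_u=P+\overline P$. We have
\[
\varsigma:=\langle P,P\rangle_\alpha=\frac{\sigma^2(u)}2,\qquad\varsigma':=\frac{1-\alpha}n\langle\mathcal EP,P\rangle_\alpha=\frac{\alpha(1-\alpha)}{2R}\|u\|_{\dot H^1}^2 .
\]
The degree of $P$ is at most $\Lambda n/R$. For fixed $a,b$, formulas \eqref{e:jack}, \eqref{e:A} and Wick's rule give
\[
\E P^a\overline P^b=\delta_{ab}\,a!\,(\varsigma^a+a\varsigma^{a-1}\varsigma')+O(R^{-2})=\delta_{ab}\,a!\,(\varsigma+\varsigma')^a+O(R^{-2}).
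\]
Thus each moment of $\oS_u$ agrees up to $O(R^{-2})$ with that of a centered Gaussian of variance $\sigma^2(u)+2\varsigma'$. This proves \eqref{e:low} for a fixed polynomial.

\textbf{General functions.} Take a sequence $H_R$ with $\|H_R\|_{C^3}\le1$. After passing to a subsequence, $H_R''$ converges locally uniformly to a bounded function $\psi$. By Lemma~\ref{l:Y} and the previous step, $M_u+tY_u^N$ converges in law to $\sigma_0\cN$ for any choice of $N\ge n$ and $t\in[0,1]$ along the sequence. Each of its moments stays bounded, by \eqref{e:mom} and Jensen's inequality.

Let $Q$ be a polynomial. Apply the Cauchy--Schwarz inequality in \eqref{e:tay}, together with the first claim of Lemma~\ref{l:Y}. We obtain
\[
\limsup R\,|\cD_u(H_R-Q)|\le C\|(\psi-Q'')(\sigma_0\cN)\|_2 .
\]
Polynomials are dense in the Gaussian $L^2$ space, so \eqref{e:low} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:TV}]
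Put $\ell(h)=\kappa\int h\varphi''dx$, and recall that $\varphi''=(x^2-1)\varphi$. Suppose that the expansion fails. Then, along some sequence $R\to\infty$, there are smooth functions $h=h_R$ with $|h|\le1/2$ and
\[
|R(\E h(X_R(f))-\E h(\cN))-\ell(h)|\ge2c>0 .
\]
For each $R$, choose $g$ close to $f$ in $H^{q+1/2}$ and then, in the sine-$\beta$ case, choose $L$ large. This produces a regular sequence with $|R\cD_g(h)-\ell(h)|\ge c$.

Let $h_t$ be the convolution of $h$ with a fixed smooth probability density supported in $[-t,t]$. Then
\[
\|h_t\|_{C^3}\le C_t,\qquad\|h-h_t\|_*+|\ell(h-h_t)|\le Ct .
\]
Apply Lemma~\ref{l:edge} to $h_t$, and Proposition~\ref{p:main} with \eqref{e:o} to $h-h_t$. We get $c\le Cr+C_rt$. Letting first $t\to0$ and then $r\to0$ gives a contradiction.

The two limits follow from $\sup|\varphi'|=\frac14\int|\varphi''|dx=(2\pi e)^{-1/2}$. The last claim follows by taking Fourier transforms.
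\end{proof}

\section{Proof of the lower bound in Theorem \ref{th:BE}}\label{s:lower}
Here $\alpha>1$, so that $0\le\cA_\nu\le1$, and any $R\ge1$ is allowed. For a smooth real $g$, the expansion \cite[Theorem 1.2]{G} reads
\[
\E e^{z\oS_g}=\langle\cA e^{zP},e^{\bar zP}\rangle_\alpha,\qquad z\in\mathbb C .
\]
If $\cA$ is replaced by the identity, the right-hand side becomes $e^{z^2\sigma^2(g)/2}$. By \eqref{e:A}, we have $0\le I-\cA\le C(I-e^{-\mathcal E/n})$. Also,
\[
\langle(I-e^{-\mathcal E/n})e^{zP},e^{zP}\rangle_\alpha=\exp\Big(\alpha|z|^2\sum_{k\ge1}k|g_k|^2\Big)-\exp\Big(\alpha|z|^2\sum_{k\ge1}ke^{-k/n}|g_k|^2\Big).
\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{e:lap}
\big|\E e^{z\oS_g}-e^{z^2\sigma^2(g)/2}\big|\le C|z|^2e^{|z|^2\sigma^2(g)/2}\eps_R(g).
\end{equation}
In the other direction, $\cA_\nu\le\exp\big(-\frac{(\alpha-1)k}{n+\alpha k}\big)$ for $|\nu|=k$. Hence $\E|p_k|^2\le\alpha k(1-c\min(k/n,1))$, and
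\begin{equation}\label{e:def}
\Var S_g\le\sigma^2(g)-c\int|\lambda|\min(|\lambda|/R,1)|\hat g|^2d\lambda .
\end{equation}

Both inequalities survive the limits $L\to\infty$ and $g\to f$, because \eqref{e:lap} provides uniform exponential moments. For fixed $f$, the integral in \eqref{e:def} is at least $c/R$, and hence it is at least $c\,\eps_R(f)$. Consequently, the entire functions
\[
\Psi_R(t)=\big(\E e^{itX_R(f)}-e^{-t^2/2}\big)/\eps_R(f)
\]
form a normal family and satisfy $\Psi_R''(0)\ge c$.

Suppose that $d_{KS}(R)/\eps_R(f)\to0$ along some sequence, and let $\Psi$ be a limit point of $\Psi_R$ along it. For $\psi\in C_c^\infty(\R)$, put $h(x)=\int\psi(t)e^{itx}dt$. Then
\[
\Big|\int\psi\,\Psi_R\,dt\Big|=\frac{|\E h(X_R(f))-\E h(\cN)|}{\eps_R(f)}\le\|h'\|_{L^1}\frac{d_{KS}(R)}{\eps_R(f)}\to0 .
\]
So $\Psi$ vanishes on $\R$, which contradicts $\Psi''(0)\ge c$. \qed

\section{Proof of Proposition \ref{p:var}}\label{s:var}
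\subsection{The case $\beta\le2$}
We use Oppenheim's descent argument \cite{O}; see \cite{ALOV} for related results on powers of determinants. Consider $N\ge2$ points on the circle with density proportional to $\prod_{j<l}|z_j-z_l|^\beta\prod_jW(z_j)$, where $W\ge0$ is continuous and has finitely many zeros. We claim that $\Cov(g(z_1),g(z_2))\le0$ for every real square-integrable $g$. For $W=1$ this gives $\Var S_g\le n\,\E g(z_1)^2=\frac R{2\pi}\|g\|_{L^2}^2$, as required.

Let $N=2$. Expanding $|1-e^{i\theta}|^\beta=2^{\beta/2}(1-\cos\theta)^{\beta/2}$ in powers of $\cos\theta$, we see that its Fourier coefficients of non-zero index are non-positive. So the quadratic form $\E g(z_1)g(z_2)$ is non-positive on the hyperplane $\int gW=0$. If it were positive at some $g$ of mean zero, it would be positive definite on the plane spanned by $1$ and $g$. This is impossible, since the plane meets the hyperplane.

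Let $N>2$, and consider the self-adjoint Markov operator $\Pi g(z)=\E[g(z_1)\mid z_N=z]$. Conditioning on $z_N$ and using the claim for $N-1$ points, we get $\langle\Pi g,g\rangle\le\|\Pi g\|^2$. Hence the spectrum of $\Pi$ lies in $[-1,0]\cup\{1\}$. If $\Pi g=g$, then $g(z_1)=g(z_2)$ almost surely, so $g$ is constant. Therefore $\Pi\le0$ on functions of mean zero, which is the claim.

\subsection{The case $\beta>2$}
What follows is a finite-$n$ version of the argument of Qu and Valk\'o \cite[Theorems 1 and 4]{QV} for the pair correlation of the sine-$\beta$ process.

Let $\varrho(\theta)/2\pi$ be the density of $\theta_1-\theta_2$ modulo $2\pi$. For $\beta<4$, fix $\gamma$ with $1<\gamma<\min(2\alpha,\beta/2)$. For $\beta\ge4$, put $\gamma=2-2q$, so that $\gamma<1$ and $\gamma\le2\alpha$. We shall prove that
\begin{equation}\label{e:pair}
|\varrho(\theta)-1|\le C(1+n|\theta|)^{-\gamma}+C/n,\qquad|\theta|\le\pi .
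\end{equation}
This implies the proposition. Indeed, Young's inequality gives
\[
\Var S_g\le CR\|g\|_{L^2}^2\Big(1+n\int|\varrho-1|d\theta\Big),
\]
and for $\beta\ge4$ the integral may be restricted to $|\theta|\le2A/L$. By \eqref{e:pair}, the bracket is $O(R^{2q-1})$.

\textbf{A formula for $\varrho$.} Condition one particle to be at $1$. The others have the law $\P_\beta^{n-1}$ weighted by $\prod|1-z_l|^\beta$. In Subsection~\ref{ss:KN}, take $N=n-1$ and put $\tilde a_j=a_jB_j(1)$, $\tilde\eta=\eta B_{n-2}(1)$. These variables have the same joint law as $a_j,\eta$.

By \eqref{e:char}, the weight equals $|1-\tilde\eta|^\beta\prod|1-\tilde a_j|^\beta$. So the variables remain independent under the weighted law, and $\tilde\eta$ has density
\[
\psi(w)=c|1-w|^\beta=\sum_m\psi_mw^m,\qquad\psi_0=1,\quad\psi_m=\psi_{-m}=O(|m|^{-1-\beta}).
\]
The vector $(\mu_l)$ also remains independent of the points. Thus the mean of $\sum\mu_l\delta_{z_l}$ is $\varrho\,d\theta/2\pi$. We average over $\tilde\eta$ first and change variables, using $\mu_l=1/|B_{n-2}'(z_l)|$. With $x=e^{i\theta}$, $w_j=B_j(x)/B_j(1)$ and $y_j(m)=\E w_j^m$, we find
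\begin{equation}\label{e:rho}
\varrho(\theta)=\E\psi(w_{n-2})=1+2\sum_{m\ge1}\psi_m\Re y_{n-2}(m).
\end{equation}
In particular, $\varrho$ is bounded. It remains to study $y_j(m)$ for $0<\theta\le\pi$ and $j\theta\ge1$.

\textbf{The recursion.} Write $a=\tilde a_j$ and $w=w_j$. The definition of $B_{j+1}$ gives
\[
|1-a|^\beta w_{j+1}^m=x^mw^m(1-a)^{\beta/2+m}(1-aw)^{-m}(1-\bar a)^{\beta/2-m}(1-\bar a\bar w)^m .
\]
Expand the right-hand side in $a,\bar a$ to third order, with remainder $O(m^4|a|^4)$. Under the unweighted, rotation invariant law, only the constant term and the term $|a|^2$ survive. Dividing by the unweighted mean of $|1-a|^\beta$, we obtain for $m\ge1$
\begin{equation}\label{e:rec}
y_{j+1}(m)=x^m\Big[\Big(1-\frac{2\alpha m^2}j\Big)y_j(m)+\frac1j\sum_\pm c_m^\pm\,y_j(m\pm1)\Big]+O\Big(\frac{m^4}{j^2}\Big),
\end{equation}
where $c_m^\pm=\alpha m^2\mp m$.

We subtract the part driven by $y_j(0)=1$. Define $b,b',b''$ by
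\[
(1-x)b=xc_1^-,\qquad(1-x)b'=(1-2\alpha x)b,\qquad(1-x^2)b''=x^2c_2^-b,
\]
except that $b''=0$ if $\theta>1$. Then $b=O(1/\theta)$, $\Re b=-c_1^-/2$, and $b',b''=O(\theta^{-2})$. Put
\[
e_j(0)=0,\qquad e_j(1)=y_j(1)-\frac bj-\frac{b'}{j^2},\qquad e_j(2)=y_j(2)-\frac{b''}{j^2},
\]
and $e_j(m)=y_j(m)$ for $m\ge3$. The numbers $e_j(m)$ are bounded. They satisfy \eqref{e:rec} with the error $O(m^4j^{-2}+j^{-3}\theta^{-2})$.

\textbf{Decay.} Fix $m\ge1$ and set
\begin{gather*}
u_j=e_j(m)+\frac1j\sum_\pm\frac{c_m^\pm\,e_j(m\pm1)}{1-x^{\pm1}},\qquad e_j^*=\max_{l\ge0,\,|l-m|\le2}|e_j(l)|,\\
\tau_j=\frac{m^2}{j\theta},\qquad j_0=\Big\lceil\frac{2\pi m^2}\theta\Big\rceil .
\end{gather*}
Then $|u_j-e_j(m)|\le C\tau_je_j^*$. The correction in $u_j$ cancels the off-diagonal terms of \eqref{e:rec}, so that for $j\ge j_0$
\[
|u_{j+1}|\le\Big(1-\frac{2\alpha m^2}j\Big)|u_j|+\frac{Cm^2}jF_j,\qquad F_j=\tau_je_j^*+\tau_j^2+\frac{m^2}j .
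\]
Iterating, we get
\[
|u_j|\le C\Big(\frac{j_0}j\Big)^{2\alpha m^2}+C\sum_{j_0\le i<j}\frac{m^2}i\Big(\frac ij\Big)^{2\alpha m^2}F_i .
\]

Since $F_i=O(\tau_i)$, we obtain $e_j(m)=O(\tau_j^{\gamma'})$ for every $\gamma'\in(0,1)$ with $\gamma'\le2\alpha$, uniformly in $m$ and $\theta$. For $j<j_0$ this bound is trivial. If $\beta\ge4$, we take $\gamma'=\gamma$.

If $\beta<4$, we take $\gamma'=\gamma-1$, which improves the bound on $F_i$ to $O(\tau_i^\gamma+m^2/i)$. The exponents $\gamma$ and $1$ are both smaller than $2\alpha$, so the iteration now gives $e_j(m)=O(\tau_j^\gamma+m^2/j)$.

In both cases,
\[
|\Re y_j(m)|\le Cm^{2\gamma}(j\theta)^{-\gamma}+Cm^2/j .
\]
As $\max(2\gamma,2)<\beta$, we may sum this bound in \eqref{e:rho}. This proves \eqref{e:pair}. \qed

\section{Concluding remarks}
The upper bound of Theorem~\ref{th:BE} is attained by every $f$ when $\beta<2$, and by every $f\in H^{q+1/2}$ when $\beta\ne2$. At $\beta=2$ it is not attained by trigonometric polynomials \cite{J97}.

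For $2<\beta<4$, the difference $\E|p_k|^2-\alpha k$ is positive for small $k/n$ by \eqref{e:A}, and negative for large $k/n$ by Proposition~\ref{p:var}. Different frequencies may therefore cancel in the variance, and we have no lower bound for $f\notin H^1$.

\begin{question}
For $2<\beta<4$, which normalized $f\in H^{1/2}$ satisfy $d_{KS}(R)\asymp\eps_R(f)$?
\end{question}

For $\beta\ge4$, the exponent $q$ comes from the decay of the pair correlation in \eqref{e:pair}. We have not proved that it is the smallest possible.

\begin{thebibliography}{99}
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, \emph{Ann. of Math.} 199 (2024).
\bibitem{AHMP} J. Angst, R. Herry, D. Malicet, G. Poly, Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles, arXiv:2403.17211.
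\bibitem{B} A. I. Bufetov, The speed of convergence with respect to the Kolmogorov--Smirnov metric in the Soshnikov central limit theorem for the sine-process, arXiv:2412.20910.
\bibitem{BG} A. I. Bufetov, S. M. Gorbunov, Asymptotics of expectations of multiplicative functionals and lower bounds on the rate of convergence in the central limit theorem for the sine-$\beta$ process, arXiv:2612.49612.
\bibitem{CN} R. Chhaibi, J. Najnudel, On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\le1)$, arXiv:1904.00578.
\bibitem{FTW} R. Feng, G. Tian, D. Wei, The Berry--Esseen theorem for circular $\beta$-ensemble, arXiv:1905.09448.
\bibitem{G} S. M. Gorbunov, Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\le2$, arXiv:2510.15172.
\bibitem{JM} T. Jiang, S. Matsumoto, Moments of traces of circular beta-ensembles, \emph{Ann. Probab.} 43 (2015).
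\bibitem{J97} K. Johansson, On random matrices from the compact classical groups, \emph{Ann. of Math.} 145 (1997).
\bibitem{J98} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).
\bibitem{KN} R. Killip, I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} (2004), no. 50.
\bibitem{KS} R. Killip, M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, \emph{Duke Math. J.} 146 (2009).
\bibitem{L} G. Lambert, Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{LLW} G. Lambert, M. Ledoux, C. Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, \emph{Ann. Probab.} 47 (2019).
\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
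\bibitem{O} I. Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps, \emph{Discrete Comput. Geom.} 59 (2018).
\bibitem{QV} Y. Qu, B. Valk\'o, On the pair correlation function of the $\mathrm{Sine}_\beta$ process, arXiv:2509.15446.
\bibitem{W} C. Webb, Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion, \emph{Electron. J. Probab.} 21 (2016).
\end{thebibliography}
\end{document}
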